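\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{invariant}{Invariant}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\operatorname{core}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\poly}{\operatorname{poly}}
\title{Acyclic Out-Orientations in Worst-Case Polylogarithmic Time,\\ with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that maintains an \emph{acyclic} orientation of a fully dynamic graph in $\poly(\eps^{-1}\log n)$ \emph{worst-case} time per update. Every vertex $v$ has out-degree at most $(2+\eps)\min\{\core(v),\rho\}$, where $\core(v)$ is its current core number and $\rho$ is the current maximum subgraph density. The factor $2$ cannot be improved. The algorithm also maintains the underlying vertex order, which is a $(2+\eps)$-approximate degeneracy ordering, and a partition into polylogarithmically many levels with the same guarantee. Earlier polylogarithmic algorithms were either amortized or allowed directed cycles.

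As an application, we maintain a $(\Delta+(2+\eps)\alpha)$-edge coloring deterministically in polylogarithmic worst-case time, where $\Delta$ and $\alpha$ are the current maximum degree and arboricity. Polylogarithmic bounds for $\Delta+O(\alpha)$ colors were previously amortized.
\end{abstract}

\section{Introduction}

A graph of arboricity $\alpha$ has an orientation with out-degrees at most $\alpha$. It also has a vertex order in which every vertex has fewer than $2\alpha$ later neighbors. The order is the stronger object. Directing edges forward gives an orientation without cycles, so a process that passes a conflict from a vertex to an earlier neighbor must stop. If the order comes from a partition into few levels, the process stops quickly. Static, distributed and dynamic coloring algorithms rely on this property~\cite{MB83,BE10,BCPS24,CRV24}.

With amortized update time, orders and level partitions have long been available~\cite{BF99,BHNT15}. Worst-case time is harder. Christiansen, Holm, van der Hoog, Rotenberg and Schwiegelshohn~\cite{CHHRS22} maintain an $O(\alpha)$-orientation in polylogarithmic worst-case time for every $\alpha$. Their algorithm reverses directed paths, and its orientation may contain cycles. Algorithms that keep an order instead move whole vertices. One move can reverse $\Omega(\alpha)$ edges and force an arbitrarily long cascade of further moves.

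\begin{question}\label{q}
Can an acyclic $O(\alpha)$-orientation, or a level partition that certifies one, be maintained in polylogarithmic worst-case time?
\end{question}

\subsection{Our Contribution}

We show that both can be maintained, deterministically and with an essentially optimal constant.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, and let $G$ be an initially empty $n$-vertex graph subject to edge insertions and deletions. A deterministic algorithm with worst-case update time $O(\eps^{-8}\log^8(n/\eps))$ explicitly maintains:
\begin{enumerate}
\item a total order on the vertices, and the orientation that directs each edge to its later endpoint, such that each vertex $v$ has out-degree at most $(2+\eps)\min\{\core(v),\rho\}$;
\item a partition of the vertices into $O(\eps^{-3}\log^2(n/\eps))$ levels, such that each vertex $v$ has at most $(2+\eps)\min\{\core(v),\rho\}$ neighbors on its own or a higher level.
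\end{enumerate}
Here $\core(v)$ and $\rho$ refer to the current graph.
\end{theorem}

The clique $K_{d+1}$ has $\rho=d/2$, and its first vertex has out-degree $d$ in every order. So the factor $2$ in front of $\rho$ is necessary. Every order has a vertex whose out-degree is at least the degeneracy $\max_v\core(v)$, so our order is within a factor $2+\eps$ of the best one.

\subparagraph{Edge coloring.}
The level structure gives a worst-case version of the amortized algorithms of~\cite{BCPS24,CRV24}.

\begin{theorem}\label{thm:color}
A deterministic algorithm with $\poly(\eps^{-1}\log n)$ worst-case update time maintains a proper edge coloring in which the color of each edge $uv$ is a positive integer less than
\[
\max\{\deg(u),\deg(v)\}+(2+\eps)\min\{\core(u),\core(v),\rho\}.
\]
In particular, it uses fewer than $\Delta+(2+\eps)\alpha$ colors, for the current $\Delta$ and $\alpha$.
\end{theorem}

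\subparagraph{Limitations.}
Our logarithmic exponent is larger than that of~\cite{CHHRS22}, and we have not tried to optimize it. Theorem~\ref{thm:main} does not remove the $O(\alpha)$ term from the bounds of~\cite{CHHRS22} for maximal matching and $(\Delta+1)$-vertex coloring. We make no progress on those two problems.

\subsection{Related Work}

\paragraph{Out-orientations.}
Brodal and Fagerberg~\cite{BF99} introduced the problem. Their algorithm was recently shown to need only $O(\alpha\log\log n)$ amortized time~\cite{HW26}, then $O(\log\log n)$~\cite{Dhu26}, and then any fixed iterated logarithm~\cite{MENS26}; the last two bounds assume that deleted edges are given by pointers. Worst-case algorithms appear in~\cite{KKPS14,BB17,SW20,CR22,CHHRS22,CCH24,MENS26}. The orientations they maintain in worst-case time are not guaranteed to be acyclic.

\paragraph{Acyclic orientations and levels.}
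The algorithm of~\cite{BF99} can be run so that it stays acyclic~\cite{CR22,Dhu26}. The level partition of Barenboim and Elkin~\cite{BE10} has amortized dynamic versions~\cite{BHNT15,LSYDS22}.

The closest work to ours is by De Man, Dhulipala, Gowda and Wang~\cite{DDGW26}. They obtain the out-degree bound of Theorem~\ref{thm:main} for an acyclic orientation, with $O(\log n)$ \emph{amortized} reversals. They balance vertex labels against a load to which each out-edge contributes at least $1/2$. Our invariant is of the same kind, and our contribution is to maintain it in the worst case. A worst-case level hierarchy for a different problem, fractional matching, is given in~\cite{BHN17}.

\paragraph{Edge coloring.}
With deterministic worst-case time $O(\log\Delta)$ one can use $2\Delta-1$ colors~\cite{BCHN18}. Christiansen~\cite{Chr23} uses $(1+\eps)\Delta$ colors with a randomized worst-case algorithm. The algorithms of~\cite{BCPS24,CRV24} use $\Delta+O(\alpha)$ colors in polylogarithmic amortized time.

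\begin{table}[h]\centering\small
\begin{tabular}{l|l|l|l}
\textbf{Problem}&\textbf{Our guarantee}&\textbf{Thm.}&\textbf{Previous polylogarithmic bounds}\\\hline
acyclic orientation&$(2+\eps)\min\{\core(v),\rho\}$&\ref{thm:main}&same out-degree, amortized~\cite{DDGW26}\\
&&&$O(\alpha)$, worst case, with cycles~\cite{CHHRS22}\\\hline
level partition&$(2+\eps)\min\{\core(v),\rho\}$&\ref{thm:main}&$O(\alpha)$, amortized~\cite{BHNT15,LSYDS22}\\\hline
edge coloring&$\Delta+(2+\eps)\alpha$&\ref{thm:color}&$\Delta+O(\alpha)$, amortized~\cite{BCPS24,CRV24}
\end{tabular}
\caption{Our results. All are deterministic, worst-case, and adaptive to the current graph.}
\end{table}

\subsection{Preliminaries}

Graphs are simple and have $n\ge2$ vertices. The maximum subgraph density is $\rho=\max_{S\ne\emptyset}|E[S]|/|S|$. It is at most $\alpha$. By linear programming duality, the edges can be split fractionally between their endpoints so that each vertex receives at most $\rho$~\cite{Cha00}.

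The core number $\core(v)$ is the largest $k$ such that $v$ lies in a subgraph of minimum degree $k$. Repeatedly removing a vertex of minimum degree gives the \emph{peeling order}. Along it core numbers do not decrease, and each vertex $v$ has at most $\core(v)$ later neighbors~\cite{MB83}.

We compute with floating-point numbers of $O(\log(n/\eps))$ bits, and count an evaluation of $\exp$ or $\ln$ as one operation. Charging for these evaluations costs a further polylogarithmic factor.

\section{Overview of techniques}

\paragraph{Ranks instead of out-degrees.}
The algorithm of~\cite{CHHRS22} balances the fractional out-degrees of adjacent vertices. These values do not determine a good order: in a perfectly balanced star, the center and the leaves all have the same out-degree. We instead give each vertex a real \emph{rank}, and let the difference of ranks determine how an edge is split between its endpoints. The share of a vertex is its \emph{load}. An edge contributes at least $1/2$ to its lower endpoint, so a bound on loads is a bound on later neighbors. We keep each load close to a \emph{capacity} that grows slowly with the rank.

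\paragraph{Avoiding cascades.}
Raising an overloaded vertex passes load to its neighbors. It also raises the capacity of the vertex, so a small fraction of the overload disappears. We always move an almost most violated vertex, by a small step. In a soft-maximum potential, passing load on is then nearly harmless, and the gain in capacity is a net profit. We insert and delete edges in small increments, and one step pays for one increment. There is no cascade that has to be completed.

\paragraph{Informing the neighbors.}
A step changes the loads of all neighbors, and there is no time to tell them. As in~\cite{SW20,CHHRS22}, vertices therefore work with outdated information about each other. A vertex of capacity $c$ moves by only about $1/c$ per step, so it may spend about $c$ steps on publishing its rank. It need not inform neighbors far below it, whose shares hardly depend on its exact rank. We schedule publications with the cup game of Dietz and Sleator~\cite{DS87}, played separately for each order of magnitude of the capacity.

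\paragraph{Reversing one edge at a time.}
A vertex that publishes a new rank walks to its new place in the order, passing one neighbor at a time. Our schedule ensures that two vertices of similar rank never walk simultaneously. The orientation thus agrees with a total order at every moment.

\subsection{Parameterization of the Algorithm}

We assume that $1/\eps$ is an integer and at least $100$. We prove our bounds with $2+O(\eps)$ in place of $2+\eps$, which suffices after rescaling $\eps$. Set
\begin{gather*}
L=\lceil\ln(8n^2/\eps)\rceil,\qquad Q=L/\eps^2,\qquad \eta=\frac{\ln2}{Q},\qquad p=\frac{2L}{\eps},\qquad \gamma=\frac{\eta}{100p},\\
\lambda=\frac\gamma4,\qquad W=\lceil\ln(2/\gamma)\rceil,\qquad\theta=\frac{\eps\lambda}{20L},\qquad\omega=\frac1{\lceil12/(\eta\theta)\rceil}.
\end{gather*}
Then $1/\omega=O(\eps^{-6}L^4)$ and $\eps e^W=\Theta(\eps^{-2}L^2)$.

Edges are split by the function
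\[
\sigma(s)=\begin{cases}e^s/2&s\le0,\\1-e^{-s}/2&s\ge0.\end{cases}
\]
It is increasing and continuously differentiable, and for all $s$,
\begin{equation}\label{eq:sigma}
\sigma(s)+\sigma(-s)=1,\qquad\sigma(s)\le e^s/2,\qquad0<\sigma'(s)=\sigma'(-s)\le\sigma(s).
\end{equation}
In particular, $\ln\sigma$ is $1$-Lipschitz.

Each vertex $v$ has a rank $y_v$, initially $0$. Each edge $e$ has a \emph{mass} $a_e\in[0,1]$. All masses are $1$, except possibly that of the edge being updated. Define the load, the capacity and the \emph{imbalance} by
\[
\ell(v)=\eps+\sum_{uv\in E}a_{uv}\,\sigma(y_u-y_v),\qquad c(y)=\eps e^{\eta y}=\eps2^{y/Q},\qquad x_v=\ln\frac{\ell(v)}{c(y_v)}.
\]

\begin{invariant}\label{inv}
Every vertex $v$ satisfies $|x_v|\le\eps$.
\end{invariant}

Loads lie in $[\eps,n]$. So Invariant~\ref{inv} gives $\eps/2\le c(y_v)\le2n$, and all ranks lie in $[-Q,O(LQ)]$.

\section{A Structural Theorem}

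We first show that Invariant~\ref{inv} bounds the number of neighbors of similar or larger rank.

\begin{theorem}\label{thm:struct}
Suppose that Invariant~\ref{inv} holds and all masses are $1$. Then every non-isolated vertex $v$ satisfies
\[
c(y_v)\le(1+O(\eps))\min\{\core(v),\rho\},
\]
and $v$ has at most $2e^{4\eps}c(y_v)$ neighbors $u$ with $y_u\ge y_v-3\eps$.
\end{theorem}

\begin{proof}
Each neighbor $u$ with $y_u\ge y_v-3\eps$ contributes at least $e^{-3\eps}/2$ to $\ell(v)$, and $\ell(v)\le e^\eps c(y_v)$. This proves the second claim.

For the first claim, consider a set $A\ni v$ and a number $k$ with the following property: the edges that meet $A$ can be split fractionally among their endpoints \emph{in $A$} so that each vertex receives at most $k$. One such pair is $A=V$, $k=\rho$. Another is $A=\{u:\core(u)\le\core(v)\}$, $k=\core(v)$, where each edge goes to its earlier endpoint in the peeling order. In both cases $k\ge1/2$.

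Let $S_\tau=\{u\in A:y_u\ge\tau\}$. Choose $\tau\le y_v$ to maximize $|S_\tau|e^{\eps\tau}$. Comparing with $\tau=y_v$ gives $\tau\ge y_v-\eps^{-1}\ln n$. Since $\eta\le\eps^2/\ln n$, it follows that $c(\tau)\ge e^{-\eps}c(y_v)$. Maximality also gives $|S_{\tau-s}|\le e^{\eps s}|S_\tau|$ for all $s\ge0$. Writing $f(w)=\min\{1,e^{y_w-\tau}\}$, we obtain
\[
\sum_{w\in A}f(w)=\int_0^\infty|S_{\tau-s}|\,e^{-s}\,ds\le\frac{|S_\tau|}{1-\eps}.
\]

Let $w\in A$ be an endpoint of an edge $uw$. We claim that this edge contributes at most $f(w)$ to the total load of $S_\tau$. If $w\in S_\tau$, then $f(w)=1$, and the claim follows from~\eqref{eq:sigma}. Otherwise the edge contributes only if $u\in S_\tau$, and then it contributes $\sigma(y_w-y_u)\le e^{y_w-\tau}=f(w)$.

Charge each edge to its endpoints in $A$ according to the splitting. This gives
\[
e^{-2\eps}c(y_v)\,|S_\tau|\le\sum_{u\in S_\tau}\ell(u)\le\eps|S_\tau|+k\sum_{w\in A}f(w)\le\Big(\eps+\frac k{1-\eps}\Big)|S_\tau|.
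\]
As $k\ge1/2$, we conclude that $c(y_v)\le(1+O(\eps))k$.
\end{proof}

\section{A Simple Algorithm for Maintaining the Invariant}\label{sec:simple}

In this section we assume access to estimates $\tilde x_v$ with $|\tilde x_v-x_v|\le\gamma$. Section~\ref{sec:fast} provides them.

An update consists of $1/\omega$ \emph{ticks}. An inserted edge first appears with mass $0$. A deleted edge is removed once its mass has reached $0$. A tick has three steps.
\begin{enumerate}
\item Increase or decrease the mass of the updated edge by $\omega$.
\item Pick $v$ maximizing $|\tilde x_v|$, and a step length $h$ with $\theta\le h\,c(y_v)\le2\theta$. Add $h$ to $y_v$ if $\tilde x_v\ge0$, and subtract $h$ otherwise.
\item Do the background work of Section~\ref{sec:fast}. It changes no rank and no mass.
\end{enumerate}
The freedom in choosing $h$ lets us keep all ranks on a fixed grid of spacing $(\eps/n)^{O(1)}$.

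\begin{lemma}\label{lem:potential}
As long as the estimates used in Step 2 have error at most $\gamma$, Invariant~\ref{inv} holds at all times.
\end{lemma}

\begin{proof}
We show by induction that the potential
\[
\Phi=\sum_u\ell(u)\cosh(px_u)
\]
is at most $4n^2$ between ticks. Initially $\Phi=\eps n$. Consider a tick that starts with $\Phi\le4n^2$. We view Steps 1 and 2 as continuous motions.

\subparagraph{The invariant holds during the tick.}
Loads are at least $\eps$. So at the start $\eps e^{p|x_u|}/2\le4n^2$, which gives $|x_u|\le L/p=\eps/2$. Step 1 changes each imbalance by at most $\omega/\eps\le\gamma$. In Step 2 we have $h\le4\theta/\eps\le\gamma/2$. Since $\ln\sigma$ is $1$-Lipschitz, this step changes each imbalance by at most $(1+\eta)h\le\gamma$. Hence $|x_u|\le\eps/2+2\gamma\le\eps$ throughout.

Let $X=\max_u|x_u|$, measured between Steps 1 and 2. Throughout the tick, $|x_u|\le X+\gamma$ for all $u$. If $pX\le1$, the tick ends with
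\[
\Phi\le\cosh(2)\sum_u\ell(u)\le\cosh(2)(\eps n+n^2/2)\le4n^2.
\]
So assume $pX>1$, and put $C=\cosh(pX)$. We show that $\Phi$ does not increase over the tick. Since $p\gamma=\eta/100$, we have
\[
\cosh(p(X+\gamma))\le1.01\,C,\qquad\sinh(p(X-3\gamma))\ge0.7\,C.
\]

View the term of $u$ in $\Phi$ as a function of $\ell(u)$ and $y_u$. Its partial derivatives are
\[
g(x_u):=\cosh(px_u)+p\sinh(px_u)\qquad\text{and}\qquad-\eta p\,\ell(u)\sinh(px_u).
\]
Note that $|g(x)|\le2p\cosh(px)$ and $0<g'(x)\le2p^2\cosh(px)$.

\subparagraph{Step 1.}
The loads of the two endpoints change by $\omega$ in total. So $\Phi$ increases by at most $3pC\omega$.

\subparagraph{Step 2.}
The chosen vertex satisfies $|\tilde x_v|\ge X-\gamma$, and $X>1/p>3\gamma$. Hence $x_v$ has the sign of $\tilde x_v$, and $|x_v|\ge X-3\gamma$ throughout the step. By the symmetry of $\sigma'$,
\begin{equation}\label{eq:deriv}
\frac{d\Phi}{dy_v}=-\eta p\,\ell(v)\sinh(px_v)+\sum_{uv\in E}a_{uv}\,\sigma'(y_u-y_v)\big(g(x_u)-g(x_v)\big).
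\end{equation}
By~\eqref{eq:sigma}, the nonnegative coefficients $a_{uv}\sigma'(y_u-y_v)$ sum to at most $\ell(v)$.

Suppose $x_v>0$. Then
\[
g(x_u)-g(x_v)\le g(X+\gamma)-g(X-3\gamma)\le4\gamma\cdot2p^2\cdot1.01\,C\le\eta pC/10.
\]
So~\eqref{eq:deriv} is at most $-\eta pC\ell(v)/2$. If $x_v<0$, the same calculation bounds $g(x_v)-g(x_u)$ by $g(-X+3\gamma)-g(-X-\gamma)\le\eta pC/10$. Then~\eqref{eq:deriv} is at least $\eta pC\ell(v)/2$.

In both cases $y_v$ moves in the direction that decreases $\Phi$. During the step, $\ell(v)$ is at least half of the value that $c(y_v)$ had before it. So $\Phi$ decreases by at least $\eta\theta pC/4\ge3pC\omega$, which cancels the increase from Step 1.
\end{proof}

\section{An Efficient Implementation}\label{sec:fast}

We now provide the estimates and the orientation. For each vertex $v$ we store:
\begin{itemize}
\item[(a)] its \emph{published rank} $z_v$, an earlier value of $y_v$;
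\item[(b)] its \emph{drift}, the total distance travelled by $y_v$ since $z_v$ was last set;
\item[(c)] for each neighbor $u$, a \emph{key} $\key_v(u)$, which is a current or earlier value of $z_u$;
\item[(d)] a \emph{position} $\pi(v)$, which is a triple and is initially $(0,v,0)$.
\end{itemize}
Positions are compared lexicographically. They define the order in Theorem~\ref{thm:main}, and every edge points to its endpoint of larger position.

To \emph{synchronize} an edge $uv$ is to set $\key_v(u)=z_u$ and $\key_u(v)=z_v$, and to record the time. A new edge is synchronized and oriented as soon as it appears. Our estimates are
\[
\tilde x_v=\ln\frac{\tilde\ell(v)}{c(y_v)},\qquad\text{where}\qquad\tilde\ell(v)=\eps+\sum_{uv\in E}a_{uv}\,\sigma(\key_v(u)-y_v).
\]

Vertex $v$ keeps its neighbors $u$ in a balanced search tree sorted by $(\key_v(u),u)$. Each subtree stores its oldest synchronization time and the sums of $a_{uv}$, $a_{uv}e^{\key_v(u)}$ and $a_{uv}e^{-\key_v(u)}$. Splitting these sums at $y_v$ yields $\tilde x_v$ in $O(\log n)$ time. We recompute $\tilde x_v$ whenever $y_v$, a key at $v$ or a mass at $v$ changes. The values $|\tilde x_v|$ are kept in a heap. So Steps 1 and 2, and a synchronization, each take $O(\log n)$ time.

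\subsection{The schedule}

The \emph{class} of $v$ is $1+\lfloor z_v/Q\rfloor$. Thus a vertex of class $k$ has
\[
\eps2^{k-1}\le c(z_v)<\eps2^k,
\]
and $0\le k\le O(L)$. Each class keeps its vertices in a heap ordered by drift.

Number the ticks $0,1,2,\dots$ across all updates. Class $k$ is \emph{on duty} in tick $t$ if bit $k+1$ of $t$ is $1$ and bit $k$ is $0$. So class $k$ works in \emph{shifts} of $2^k$ consecutive ticks, one shift in every $2^{k+2}$ ticks. Classes $k$ and $k+1$ are never on duty together, because they need opposite values of bit $k+1$.

At the start of a shift, the class, if nonempty, picks its vertex $v$ of largest drift. It sets $z_v\gets y_v$ and resets the drift to $0$. During the shift it then runs the following \emph{job} for $v$, doing $\Theta(\eps e^W)$ operations in Step 3 of each tick.

\begin{quote}
\textbf{Publish.} While some edge $vu$ has $\key_v(u)\ge z_v-W-2$ and has not been synchronized since the job began, synchronize it.

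\textbf{Walk.} Suppose $\pi(v)<(z_v,v,0)$. While some neighbor $w$ has
\[
\pi(v)<(\key_v(w),w,0)<(z_v,v,0),
\]
take the one with the smallest such triple, reverse the edge $vw$, and set $\pi(v)\gets(\key_v(w),w,1)$. Finally, set $\pi(v)\gets(z_v,v,0)$.

If $\pi(v)>(z_v,v,0)$, do the same with all comparisons reversed and with third coordinate $-1$.
\end{quote}

An \emph{operation} is one iteration of either loop. It takes $O(\log n)$ time using the search tree. A vertex without a running job has position $(z_v,v,0)$.

We prove Lemma~\ref{lem:potential} and the lemmas below together, by induction over time. In particular, each proof may assume that earlier jobs finished within their shifts.

\subsection{Accuracy of the keys}

We use the following form of the cup game~\cite{DS87}, and include its short proof.

\begin{lemma}\label{lem:cups}
There are $n$ initially empty cups. In each round at most $U$ units of water are added in total, and then a fullest cup is emptied. No cup ever holds more than $U(\ln n+2)$.
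\end{lemma}

\begin{proof}
Let $b_j=U(1+\sum_{i=j+1}^n1/i)$. We claim that after each round the $j$ fullest cups hold at most $b_j$ on average.

For $j<n$, after the filling the $j+1$ fullest cups have average at most $b_{j+1}+U/(j+1)=b_j$. Removing the fullest of them does not increase the average. For $j=n$, the total after the round is at most $(nU+U)(n-1)/n\le nU$. This proves the claim. No cup therefore exceeds $b_1+U\le U(\ln n+2)$.
\end{proof}

\begin{lemma}\label{lem:drift}
Every drift is at most $\lambda$. In particular $|y_v-z_v|\le\lambda$, and setting $z_v\gets y_v$ changes $z_v$ by at most $\lambda$.
\end{lemma}

\begin{proof}
Fix a class $k$. Let cup $v$ hold the drift of $v$ if $v$ has class $k$, and let it be empty otherwise. A vertex changes class only when its drift is reset, so changes of class move no water.

A step of a vertex of class $k$ has length at most
\[
\frac{2\theta}{c(y_v)}\le\frac{2\theta e^{\eta\lambda}}{\eps2^{k-1}}\le\frac{5\theta}{\eps2^k}.
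\]
There are at most $2^{k+2}$ steps between consecutive shift starts, or before the first one. They add at most $U=20\theta/\eps=\lambda/L$. Each shift start empties a fullest cup. As $L\ge\ln n+2$, Lemma~\ref{lem:cups} gives the bound.
\end{proof}

While a job for $v$ is running, the class of $v$ differs by at most one from the class running the job. So no other class can pick $v$, and the jobs of one vertex never overlap.

\begin{lemma}\label{lem:keys}
At all times, the endpoints of each edge can be named $u$ and $v$ so that $|\key_v(u)-y_u|\le2\lambda$ and
\[
|\key_u(v)-y_v|\le2\lambda\qquad\text{or}\qquad\min\{\key_u(v),y_v\}\ge y_u+W.
\]
Consequently $|\tilde x_w-x_w|\le\gamma$ for every vertex $w$.
\end{lemma}

\begin{proof}
Call a job \emph{late} if it started after the edge was last synchronized. If an endpoint has completed no late job, then its published rank has changed at most once since that synchronization. By Lemma~\ref{lem:drift}, its key at the other endpoint is then within $2\lambda$ of its rank. If this applies to both endpoints, the first statement holds.

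Otherwise, let $v$ be the endpoint that first completed a late job. Every completed late job of $v$ skipped the edge, so it had
\begin{equation}\label{eq:skip}
z_v>\key_v(u)+W+2.
\end{equation}
In the first such job $|z_v-\key_u(v)|\le\lambda$. Hence $\key_u(v)>\key_v(u)+W+1$.

The first late job of $u$ has $z_u\le\key_v(u)+\lambda$, so it cannot finish without synchronizing the edge. Thus $u$ has completed no late job, and $|\key_v(u)-y_u|\le2\lambda$. It follows that $\key_u(v)\ge y_u+W$. Since the last completed job of $v$, the value $z_v$ has changed at most once. So~\eqref{eq:skip} gives $y_v\ge\key_v(u)+W+2-2\lambda\ge y_u+W$.

For the second statement, compare $\tilde\ell(w)$ and $\ell(w)$ term by term. A key with error at most $2\lambda$ changes its term by a factor of at most $e^{2\lambda}=e^{\gamma/2}$. For any other key, the true and the estimated value of $\sigma$ both lie in $[1-e^{-W}/2,1]$. Their ratio is again at most $e^{\gamma/2}$. The remaining $\gamma/2$ covers floating-point error. No significant cancellation occurs, since the only subtraction in $\tilde\ell(w)$ removes at most half of the quantity it is subtracted from.
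\end{proof}

\subsection{Correctness and running time of the jobs}

\begin{lemma}\label{lem:alone}
Suppose that a job for $v$ is running, and that $w\ne v$ currently satisfies $|y_w-y_v|\le1/2$. Then no job for $w$ has been running at any time since the job for $v$ began.
\end{lemma}

\begin{proof}
Otherwise, consider the latest such job for $w$. The two jobs overlap in time, so the classes running them differ by at least two. Hence the published ranks of $v$ and $w$ just before these jobs differed by more than $Q\ge1$. By Lemma~\ref{lem:drift}, $y_v$ and $y_w$ are now within $2\lambda$ of those values. So $|y_w-y_v|>1-4\lambda>1/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:walk}
At all times the positions are distinct, the first coordinate of $\pi(v)$ is within $2\lambda$ of $y_v$, and every edge points to its endpoint of larger position. Every job finishes within its shift.
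\end{lemma}

\begin{proof}
During a job for $v$, the first coordinate of $\pi(v)$ lies between the old and the new published rank. Both are within $2\lambda$ of $y_v$. Two vertices could share a position only if both had running jobs, and Lemma~\ref{lem:alone} excludes this.

\subparagraph{Correctness.}
Consider a moment during the walk of $v$. Let $w$ be a neighbor for which $\pi(w)$ or $(\key_v(w),w,0)$ lies between $\pi(v)$ and $(z_v,v,0)$. In either case $|y_w-y_v|\le4\lambda$. In the second case this follows from Lemma~\ref{lem:keys}.

By Lemma~\ref{lem:alone}, $z_w$ has not changed since the job for $v$ began, and $\pi(w)=(z_w,w,0)$. By Lemma~\ref{lem:keys}, $\key_v(w)\ge z_v-W-2$. Publishing has ended, so the edge $vw$ has been synchronized since the job began. Therefore $(\key_v(w),w,0)=\pi(w)$.

The walk thus sees exactly the neighbors that $v$ has to pass, at their true positions. Each iteration passes one neighbor and reverses the edge to it. The final assignment passes no neighbor.

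\subparagraph{Time spent.}
Let the job be run by class $k$. At its start, let $S$ be the set of neighbors $u$ with $\key_v(u)\ge z_v-W-2$. By Lemma~\ref{lem:keys}, each of them has $y_u\ge y_v-W-3$. All but at most one of the corresponding edges have mass $1$, and each edge of mass $1$ contributes at least $e^{-W-3}/2$ to $\ell(v)$. Invariant~\ref{inv} gives $\ell(v)\le2\eps2^k$. So $|S|=O(\eps e^W2^k)$.

Keys change only through synchronization, so publishing takes at most $|S|$ operations. A neighbor $w$ passed by the walk has had a constant published rank, within $\lambda$ of $z_v$, throughout the job. Hence either $w\in S$, or the edge $vw$ was inserted during the shift. At most $2^k$ edges are inserted during the shift.

The job therefore needs $O(\eps e^W2^k)$ operations. These fit in $2^k$ ticks when the constant in the schedule is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
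Lemmas~\ref{lem:potential} and~\ref{lem:keys} give Invariant~\ref{inv}. Between updates all masses are $1$, so Theorem~\ref{thm:struct} applies.

By Lemma~\ref{lem:walk}, the orientation agrees with the order of positions, and each out-neighbor $u$ of $v$ has $y_u\ge y_v-4\lambda$. Theorem~\ref{thm:struct} bounds the number of these neighbors by $(2+O(\eps))\min\{\core(v),\rho\}$.

Put $v$ on level $\lfloor z_v/\eps\rfloor$. There are $O(LQ/\eps)=O(\eps^{-3}L^2)$ levels. A neighbor $u$ on the same or a higher level has $y_u\ge y_v-\eps-2\lambda$, so the same bound holds.

In each tick, $O(L)$ classes perform $O(\eps^{-2}L^2)$ operations each, at $O(\log n)$ time per operation. An update has $O(\eps^{-6}L^4)$ ticks. It therefore takes $O(\eps^{-8}L^8)$ time.
\end{proof}

\section{Applications}

\subsection{Dynamic edge coloring}

We use the descending recoloring procedure of~\cite{BCPS24,CRV24} and the binary search for a free color of~\cite{BCHN18}. To adapt to the current graph in worst-case time, we add two rules: recolor an edge whenever it is synchronized, and recolor a few specific edges after each deletion.

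\begin{proof}[Proof of Theorem~\ref{thm:color}]
Run the algorithm of Theorem~\ref{thm:main}. For an edge $uv$, let
\[
\kappa(uv)=\min\{\key_u(v),\key_v(u)\}.
\]
By Lemma~\ref{lem:keys}, $|\kappa(uv)-\min\{y_u,y_v\}|\le2\lambda$.

Whenever an edge $e$ is synchronized, choose a power of $1+\eps$ that is at least $2e^{5\eps}c(\kappa(e))$ and at most $(1+\eps)^2$ times this number. Let $k(e)$ be its integer part. All values $k(e)$ lie in a fixed set $K$ of $O(L/\eps)$ integers. By Theorem~\ref{thm:struct}, between updates
\[
k(uv)\le(2+O(\eps))\min\{\core(u),\core(v),\rho\}.
\]
It therefore suffices to maintain
\begin{equation}\label{eq:color}
\operatorname{color}(uv)\le\max\{\deg(u),\deg(v)\}+k(uv)-1.
\end{equation}

\subparagraph{Uncoloring.}
We uncolor an edge whenever it is synchronized. So the keys and the value $k(e)$ of a colored edge never change.

A deletion lowers the degrees of its two endpoints by one. An edge $e$ at such an endpoint $v$ can newly violate~\eqref{eq:color} only if its color is exactly $\deg(v)+k(e)$, for the new degree. For each $k\in K$, we uncolor the edge at $v$ of color $\deg(v)+k$, if there is one.

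After the last tick of the update, $\poly(L/\eps)$ edges are uncolored, and all colored edges satisfy~\eqref{eq:color}. We color the uncolored edges one at a time. Ranks and keys stay fixed meanwhile.

\subparagraph{Coloring one edge.}
For a vertex $u$, define
\[
\Up(u)=\{uw\in E:\lfloor\key_u(w)/\eps\rfloor\ge\lfloor y_u/\eps\rfloor-1\}.
\]
By Lemma~\ref{lem:keys}, an edge $uw\in\Up(u)$ has $y_w\ge y_u-3\eps$, and an edge $uw\notin\Up(u)$ has $y_w\le y_u-\eps/2$.

Let $uv$ be uncolored, with $y_u\le y_v$. Then $uv\in\Up(u)$, and Theorem~\ref{thm:struct} gives
\[
|\Up(u)|\le2e^{4\eps}c(y_u)\le2e^{5\eps}c(\kappa(uv)).
\]
So $|\Up(u)|\le k(uv)$. At most $\deg(v)-1$ colored edges meet $v$, and at most $k(uv)-1$ colored edges lie in $\Up(u)$. Hence some color in $\{1,\dots,\deg(v)+k(uv)-1\}$ appears on none of these edges. Give that color to $uv$. This respects~\eqref{eq:color}.

The color may already appear on one edge $uw\notin\Up(u)$. If so, uncolor $uw$ and repeat with it. The smaller rank among the endpoints of the current edge has then dropped by at least $\eps/2$. So the procedure stops after $O(LQ/\eps)$ rounds.

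\subparagraph{Time spent.}
For each vertex $u$ and each value of $\lfloor\key_u(w)/\eps\rfloor$, store the colors of the corresponding edges $uw$ in a search tree with subtree sizes. For an interval $I$ of colors, let $N(I)$ be the number of edges at $v$ with a color in $I$, plus the number of edges in $\Up(u)$ with a color in $I$. We can compute $N(I)$ by querying $O(LQ/\eps)$ trees.

The initial interval has $N(I)<|I|$. One of the two halves of such an interval has the same property. So $O(\log n)$ halvings find a color as required. The same trees locate the edge of a given color at a given vertex. In total, an update takes $\poly(L/\eps)$ time.
\end{proof}

\subsection{Arboricity decomposition and density}

The same data structure gives two of the objects maintained in~\cite{CHHRS22}. The first now comes with an explicit constant.

\begin{corollary}
Within the time bound of Theorem~\ref{thm:main}, one can maintain a partition of the edges into at most $(2+\eps)\rho$ forests, and a $(1+\eps)$-approximation of $\rho$.
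\end{corollary}

\begin{proof}
Number the out-edges of each vertex consecutively from $1$. When an out-edge disappears, give its number to the last out-edge. This costs $O(1)$ changes per reversal.

Among the edges of one number, every vertex has out-degree at most one. A cycle formed by such edges would be directed, and the orientation has no directed cycles. So each number defines a forest.

The loads split every edge between its endpoints, so $\rho\le\max_v\ell(v)\le e^\eps c(\max_vy_v)$. If the graph has an edge, Theorem~\ref{thm:struct} gives $c(\max_vy_v)\le(1+O(\eps))\rho$; an isolated vertex has capacity at most $\eps e^\eps$. We keep the ranks in a heap and report $e^\eps c(\max_vy_v)$, or $0$ if the graph has no edges.
\end{proof}

\end{document}
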